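\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Airy finite-size scaling of the activity large deviations\\ in the East and Fredrickson--Andersen models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the number of spin flips in one-dimensional kinetically constrained models on $N$ sites, with a bias $\lambda/N$ that favours low activity. Bodineau, Lecomte and Toninelli predicted that, in the inactive phase, the dynamical free energy differs from its limit by a term of order $N^{-2/3}$ governed by the first zero of the Airy function. We prove this law, with its exact constant. It holds at every density for the East model on a segment or a ring, and for the Fredrickson--Andersen models with one or two facilitating boundaries. For the Fredrickson--Andersen ring we prove it when the density of excitations is high enough, and we prove one of the two inequalities at every density. We also show that the dynamical surface tension of the East model equals its spectral gap, that the gap on $N$ sites converges at the exact rate $N^{-2}$, and that the ground state of the quantum East model has an Airy profile of width $s^{-1/3}$ as the bias $s$ vanishes.
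\end{abstract}

\section{Introduction}

Let $q\in(0,1)$ and $p=1-q$. We study the Markov process on configurations $\eta\in\{0,1\}^N$ with generator
\begin{equation}\label{Eq:Gen}
\mathcal L_Nf(\eta)=\sum_{x=1}^N r(\eta_{x-1},\eta_{x+1})\,[\,q(1-\eta_x)+p\eta_x\,]\,\big(f(\eta^x)-f(\eta)\big).
\end{equation}
Here $\eta^x$ is $\eta$ flipped at $x$. A site with $\eta_x=1$ is called an excitation, and a site with $\eta_x=0$ is called empty. The constraint $r$ allows flips only next to an excitation. The choice $r(a,b)=a$ gives the East model, while $r(a,b)=\max(a,b)$ and $r(a,b)=a+b$ give the two usual versions of the Fredrickson--Andersen (FA) model. These are basic models of glassy dynamics, see \cite{HT}. They are reversible for the Bernoulli product measure $\mu$ of density $q$.

Let $K_t$ be the activity, that is, the number of flips up to time $t$. Its mean per unit time and per bulk site is $A=2pq\,\mu(r)$. Its large deviations below the mean are described by the dynamical free energy
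\begin{equation}\label{Eq:Free}
\varphi_N(\lambda)=\lim_{t\to\infty}\frac1t\log\mathbf E\,e^{-\lambda K_t/N},\qquad\lambda>0 .
\end{equation}
A first-order transition between an active and an inactive phase was found in \cite{GJLPDW}. Bodineau and Toninelli \cite{BT} proved that $\varphi_N(\lambda)$ tends to $-A\lambda$ for small $\lambda$, and to a negative constant for large $\lambda$. The constant is a surface tension: it is the cost per unit time of preventing the active region from invading the empty one.

Our goal is the next term in the inactive phase. Bodineau, Lecomte and Toninelli \cite{BLT} replaced the edges of the active region by random walks penalized by the area they enclose. This led them to conjecture an expansion of the form
\begin{equation}\label{Eq:BLT}
\varphi_N(\lambda)=-(\text{surface tension})-\text{const}\cdot a_1\Big(\frac{A\lambda}{N}\Big)^{2/3}+o(N^{-2/3}),
\end{equation}
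where $-a_1=-2.338\ldots$ is the first zero of the Airy function. They formulated and tested \eqref{Eq:BLT} for the FA ring, and expected the same picture for a wider class of one-dimensional constrained models. They left a derivation from the microscopic dynamics open. Theorem \ref{T:Main} supplies it. The only restriction concerns the FA ring, for which we need $q$ close enough to $1$.

There are two difficulties. The first is that the edge of the active region, the front, is not a Markov process. Its position is a slow variable, living on the scale $N^{1/3}$, and it is coupled to the configuration behind it, which is a fast variable with infinitely many components. We show that the operator governing the fast variable has an isolated principal eigenvalue at every density. Averaging then gives an effective diffusivity $D>0$ for the front.

The second difficulty is that \eqref{Eq:BLT} is false for a general interface with a short-range interaction with the boundary. An attractive boundary can pin the interface, and a critically attractive one changes the constant $a_1$. We exclude both cases by an exact comparison. A frozen excitation facilitates its neighbour at least as much as an equilibrium half-line does. Conversely, the first excitation to the right of any given site acts as a frozen boundary for the sites beyond it. The same comparison gives the isolation of the principal eigenvalue.

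The typical motion of the front was studied in \cite{B,GLM} for the East model and in \cite{BDT} for the FA model. Here the front is held at zero velocity, which is exponentially unlikely, so those results do not apply. Airy scaling for effective interfaces is proved in \cite{FS,ISV}. For constrained models the finite-size behaviour has been studied numerically \cite{BLT,BG}. The same operator is the Hamiltonian of the quantum East model. For its localization length, fits on short chains gave exponents close to $0.53$ \cite{PGCGB} and $0.62$ \cite{DL}; Theorem \ref{T:Half} shows that the asymptotic width of the ground state has exponent $1/3$. We know of no earlier proof of \eqref{Eq:BLT} for a constrained model.

Several tools are classical. Conditioning on the first facilitating site is standard for constrained models \cite{AD,CMRT}. The IMS localization formula and the geometric approach to the essential spectrum come from the theory of Schr\"odinger operators \cite{CFKS}, and the formula for $D$ is of the type used in \cite{KV}. The only deep input about the models is the positivity of the East spectral gap \cite{AD}.

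Section \ref{S:Setup} fixes notation and assumptions, and Section \ref{S:Results} states the results. Section \ref{S:Front} analyzes a single front. Section \ref{S:Finite} derives the expansion in finite volume. Section \ref{S:Remarks} discusses what remains open. The Poincar\'e inequalities that we use are collected in Appendix \ref{S:App}.

\section{Set up: notation, Hilbert spaces and assumptions}\label{S:Setup}

\textit{Hypothesis 1.} The constraint $r(a,b)$ is $a$ (East), or $\max(a,b)$ or $a+b$ (FA).

\medskip
\noindent\textit{Hypothesis 2.} We are in one of the following four cases, to which we attach constants $m$ and $b$.
\begin{center}
\begin{tabular}{cllcc}
 & model & boundary condition & $m$ & $b$\\ \hline
(a) & East or FA & $\eta_0=1,\ \eta_{N+1}=0$ & $1$ & $1$\\
(b) & East & ring & $1$ & $1$\\
(c) & FA & $\eta_0=\eta_{N+1}=1$ & $2$ & $2$\\
(d) & FA & ring & $2$ & $2^{1/3}$
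\end{tabular}
\end{center}
On the ring the empty configuration is removed. The chain is then irreducible in each case.

\medskip
To each site we attach $\mathbb C^2$, with orthonormal basis $|0\rangle,|1\rangle$. Scalar products are antilinear in the first argument. Put
\[
v=\sqrt p\,|0\rangle+\sqrt q\,|1\rangle,\qquad v^\perp=\sqrt q\,|0\rangle-\sqrt p\,|1\rangle .
\]
Let $n_x$ and $P_x$ be the projections onto $|1\rangle$ and $v^\perp$ at site $x$. For a set of sites $I$, let $V_I=\prod_{x\in I}(1-P_x)$. With $r_x=r(n_{x-1},n_{x+1})$, define the nonnegative operators
\[
h_x=r_xP_x,\qquad R_x=r_x\,[\,q(1-n_x)+pn_x\,].
\]
Functions of the configuration act by multiplication. Such a function commutes with $h_x$ if it does not depend on $\eta_x$. Infinite sums of nonnegative operators are understood as quadratic forms with values in $[0,\infty]$, and inequalities between operators are inequalities between forms. We use three infinite systems.

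\emph{The half-line.} Let $\mathcal H_+$ be the $\ell^2$ space of configurations on $\{1,2,\dots\}$ with finitely many excitations, and set $\eta_0=1$. Put $H_+=\sum_{x\ge1}h_x$ and $R_+=\sum_{x\ge1}R_x$. For $\kappa\ge0$ and $L\le\infty$, let $E^L(\kappa)$ be the infimum of $\ip f{(H_++\kappa R_+)f}$ over unit vectors supported on configurations with no excitation beyond $L$. We write
\[
E(\kappa)=E^\infty(\kappa),\qquad \Sigma=E(0).
\]

\emph{The configuration behind the front.} Let $\cG$ be the infinite tensor product over labels $j\ge1$, with reference vector $\Omega=v\otimes v\otimes\cdots$. We identify $\cG$ with $L^2(\mu)$, so that $\Omega$ is the constant $1$. Its variables are denoted $\xi=(\xi_1,\xi_2,\dots)$.

\emph{A front on $\Z$.} Let $\cK$ be the infinite tensor product over $\Z$, with reference vector $v$ far to the left and $|0\rangle$ far to the right. Put $H=\sum_{x\in\Z}h_x$ on $\cK$. Let $X$ be the position of the rightmost excitation. Decomposing according to $X$ gives $\cK=\ell^2(\Z;\cG)$. In the component $F_x$ of $F\in\cK$, the label $j$ refers to the site $x-j$.

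We write $\widehat F(k)=\sum_xe^{-ikx}F_x$ for $|k|\le\pi$, and $(\nabla u)_x=u_x-u_{x-1}$. The positive constants $c,C$ may change from line to line, and may depend on $q$ and $\lambda$ unless we say otherwise.

Finally we recall the IMS formula. Let $\chi=(\chi_i)$ be real operators that are diagonal in an orthonormal basis, with $\sum_i\chi_i^2=1$. For a matrix $G$ in that basis,
\begin{equation}\label{Eq:IMS}
\Big(\sum_i\chi_iG\chi_i-G\Big)_{\alpha\beta}=-\tfrac12\,|\chi(\alpha)-\chi(\beta)|^2\,G_{\alpha\beta}.
\end{equation}

\section{Variational representation and main results}\label{S:Results}

Let $s=\lambda/N$. By the Perron--Frobenius theorem, $\varphi_N(\lambda)$ is the top eigenvalue of the matrix obtained from \eqref{Eq:Gen} by multiplying the off-diagonal entries by $e^{-s}$. Conjugation by $\sqrt\mu$ turns this matrix into $-e^{-s}\sum_x(h_x+\kappa R_x)$, where $\kappa=e^s-1$. Hence
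\begin{equation}\label{Eq:Rep}
\varphi_N(\lambda)=-e^{-s}E_N(\kappa),\qquad E_N(\kappa)=\inf\spec\sum_{x=1}^N(h_x+\kappa R_x).
\end{equation}

The first result concerns the half-line. The constant $D$ is defined in \eqref{Eq:D} below.

\begin{theorem}[A single front]\label{T:Half}
Assume Hypothesis 1 and let $q\in(0,1)$. Then $\Sigma>0$, $D>0$, and the following hold.
\begin{enumerate}
\item[(i)] If $\kappa\downarrow0$ and $L\kappa^{1/3}\to\infty$, with $L=\infty$ allowed, then
\[
E^L(\kappa)=\Sigma+a_1D^{1/3}(A\kappa)^{2/3}+o(\kappa^{2/3}).
\]
\item[(ii)] For small $\kappa>0$ the infimum $E(\kappa)$ is attained. If $f_\kappa$ is a normalized minimizer, $y>0$ and $x=\lfloor y\,(D/(A\kappa))^{1/3}\rfloor$, then
\[
\lim_{\kappa\downarrow0}\ip{f_\kappa}{n_xf_\kappa}=\frac{q}{\Ai'(-a_1)^2}\int_y^\infty\Ai(z-a_1)^2\,dz .
\]
\item[(iii)] For the East model, let $\gamma_N$ be the spectral gap of $\mathcal L_N$ with $\eta_0=1$, and let $\gamma=\inf_N\gamma_N$. Then
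\[
\Sigma=\gamma,\qquad \gamma_N=\gamma+\frac{\pi^2D}{N^2}+o(N^{-2}).
\]
\end{enumerate}
\end{theorem}

For the East constraint and $q=1/2$, the operator $e^{-s}(H_++\kappa R_+)$ is the quantum East Hamiltonian of \cite{PGCGB} on the half-line. Part (ii) thus gives the profile of its ground state as $s\downarrow0$.

\begin{theorem}[Finite-size scaling]\label{T:Main}
There is $q_0<1$ with the following property. Assume Hypotheses 1 and 2. Let $q\in(0,1)$ in cases (a)--(c), and $q\in[q_0,1)$ in case (d). Then for every $\lambda>m\Sigma/A$,
\begin{equation}\label{Eq:Main}
\varphi_N(\lambda)=-m\Sigma-b\,a_1D^{1/3}\Big(\frac{A\lambda}N\Big)^{2/3}+o(N^{-2/3}).
\end{equation}
In case (d), the inequality ``$\,\ge$'' in \eqref{Eq:Main} holds for every $q\in(0,1)$.
\end{theorem}

In case (d), \eqref{Eq:Main} is the formula conjectured in \cite{BLT}, with $D$ in place of the geometric mean of the two effective jump rates used there. The range of $\lambda$ cannot be enlarged. Under the assumptions of \eqref{Eq:Main}, the proof gives $\varphi_N(\lambda)\to-A\lambda$ for $0<\lambda\le m\Sigma/A$, in agreement with the prediction of \cite{BT}.

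\section{Analysis of a single front -- Proof of Theorem \ref{T:Half}}\label{S:Front}

We first compare the half-line with the translation invariant operator $H$. We then study $H$ as seen from the front, and finally pass to the limit in the position of the front. For all three constraints, $\gamma>0$ denotes the East gap, see Appendix \ref{S:App}.

\subsection{Step 1: Comparison of the half-line with a front on $\Z$}

\begin{lemma}\label{L:Wall}
(i) For $y\in\Z$ and $\kappa\ge0$ we have on $\cK$
\begin{equation}\label{Eq:Wall}
\sum_{x>y}(h_x+\kappa R_x)\ge E(\kappa)\,\1\{X>y\}.
\end{equation}
On vectors supported in $\{y<X\le y+L\}$, one can replace $E$ by $E^L$.

(ii) For $f\in\mathcal H_+$, let $\iota f\in\cK$ be obtained by putting $v$ on all sites $x\le0$. Then $\iota$ is an isometry and $\ip{\iota f}{H\iota f}\le\ip f{H_+f}$.

(iii) We have $\inf\spec H=\Sigma\ge\gamma$, and
\begin{equation}\label{Eq:Split}
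H\ge\Sigma\,\1\{X>0\}+\gamma\,(1-V_{(-\infty,0]}).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\Lambda_z$ be the indicator that $z$ is the leftmost excitation in $(y,\infty)$. These projections are mutually orthogonal and add up to $\1\{X>y\}$. For $x>z$, $\Lambda_z$ commutes with $h_x$ and $R_x$. Therefore
\[
\sum_{x>y}(h_x+\kappa R_x)\ge\sum_{z>y}\Lambda_z\sum_{x>z}(h_x+\kappa R_x).
\]
On the range of $\Lambda_z$, the inner sum is a translate of $H_++\kappa R_+$, tensored with the identity on the other sites. Both claims follow.

(ii) For $x\le0$ we have $h_x\iota f=0$. The term $x=1$ can only decrease, because $r(\eta_0,\eta_2)\le r(1,\eta_2)$. The other terms are unchanged.

(iii) Letting $y\to-\infty$ in (i) gives $H\ge\Sigma$, and (ii) gives $\inf\spec H\le\Sigma$. Letting $z\to\infty$ in \eqref{Eq:P3} gives $H\ge\gamma$, since $V_{(-\infty,z]}\to0$ strongly. Finally, \eqref{Eq:Split} is the sum of \eqref{Eq:Wall} and \eqref{Eq:P3}, with $\kappa=0$ and $y=z=0$.
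\end{proof}

\subsection{Step 2: The operator seen from the front}

On $\{X=x\}$, the sum $\sum_{z<x}h_z$ acts on $\cG$ as the Dirichlet form
\[
\ip g{Bg}=pq\sum_{j\ge1}\mu\big(r_j\,|g(\xi^j)-g(\xi)|^2\big),\qquad r_j=r(\xi_{j+1},\xi_{j-1}),\quad\xi_0=1 .
\]
By \eqref{Eq:P3}, $B\ge\gamma$ on $\Omega^\perp$. In particular, a measurable function that is a.s.\ invariant under all allowed flips is a.s.\ constant.

Let $Tg=|1\rangle\otimes g$. This is a positivity preserving isometry of $\cG$, and it describes a step of the front to the right. Since $r(a,0)=a$,
\[
\ip F{HF}=\sum_x\ip{F_x}{(B+q+p\xi_1)F_x}-2\sqrt{pq}\,\re\sum_x\ip{F_{x+1}}{TF_x}.
\]
Thus $H$ is the Fourier multiplier with symbol
\[
H(k)=B+q+p\xi_1-\sqrt{pq}\,\big(e^{-ik}T+e^{ik}T^*\big).
\]

\begin{lemma}\label{L:Ground}
The bottom of the spectrum of $H(0)$ is $\Sigma$. It is a simple isolated eigenvalue, with an a.s.\ positive normalized eigenvector $\Psi$. For $0<|k|\le\pi$ we have $\inf\spec H(k)>\Sigma$.
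\end{lemma}

\begin{proof}
Let $\theta$ be real, finitely supported in $\{1,2,\dots\}$, with $\|\theta\|=1$. Let $g$ be a unit vector in the form domain and put $F_x=\theta_xe^{ikx}g$. Then
\[
|\ip F{HF}-\ip g{H(k)g}|\le\sqrt{pq}\,\|\nabla\theta\|^2,
\]
and $\|\nabla\theta\|$ can be taken arbitrarily small. So $H(k)\ge\Sigma$ for every $k$. Moreover $\inf_k\inf\spec H(k)=\Sigma$, by Plancherel's theorem and Lemma \ref{L:Wall}.

Now fix $\theta$ and let $g$ tend weakly to zero. On each fiber $\{X=x\}$ with $x\ge1$, the projection $V_{(-\infty,0]}$ has finite rank. Hence $V_{(-\infty,0]}F\to0$, and \eqref{Eq:Split} yields
\[
\liminf\ip g{H(k)g}\ge\Sigma+\gamma-\sqrt{pq}\,\|\nabla\theta\|^2 .
\]
By Weyl's criterion, the essential spectrum of $H(k)$ lies in $[\Sigma+\gamma,\infty)$.

Next, write $1\xi=(1,\xi_1,\xi_2,\dots)$. For $g$ in the form domain,
\begin{align}
\ip g{H(k)g}-\ip{|g|}{H(0)|g|}
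&=2pq\sum_j\mu\Big(r_j\big[\,|g(\xi^j)g(\xi)|-\re\overline{g(\xi^j)}g(\xi)\,\big]\Big)\nonumber\\
&\quad+2q\sqrt p\;\mu\Big(|g(1\xi)g(\xi)|-\re e^{-ik}\,\overline{g(1\xi)}g(\xi)\Big).\label{Eq:Dia}
\end{align}
All the integrands are nonnegative. Therefore $\inf\spec H(0)=\Sigma$, and this is an isolated eigenvalue.

Suppose that $H(k)g=\Sigma g$ with $g\neq0$. Then $|g|$ is a ground state of $H(0)$, and \eqref{Eq:Dia} vanishes. The semigroup of $B$ is ergodic, hence positivity improving \cite[Theorem XIII.44]{RS}. By the Trotter formula,
\[
|g|=e^{\Sigma}e^{-H(0)}|g|\ge e^{\Sigma-1}e^{-B}|g|>0\quad\text{a.s.}
\]
The vanishing of the first line of \eqref{Eq:Dia} shows that $g/|g|$ is invariant under allowed flips, and hence constant. The vanishing of the second line then forces $k=0$. Two a.s.\ positive functions cannot be orthogonal, so the eigenvalue is simple.
\end{proof}

Put $M(k)=H(k)-\Sigma$, and let $\Pi$ be the projection onto $\Psi$. The real vector $\beta=\sqrt{pq}\,(T-T^*)\Psi$ is orthogonal to $\Psi$. Define
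\begin{equation}\label{Eq:D}
\tau=\sqrt{pq}\,\ip\Psi{T\Psi}>0,\qquad w=-M(0)^{-1}\beta\in\Psi^\perp,\qquad D=\tau-\ip\beta{M(0)^{-1}\beta}.
\end{equation}

\begin{lemma}\label{L:Band}
We have $D>0$. For $|k|\le\pi$ and $g_k=\Psi+(e^{ik}-1)w$,
\begin{gather}
M(k)\ge c\,(k^2\Pi+1-\Pi),\label{Eq:C1}\\
M(k)\ge(D-C|k|)\,k^2\,\Pi,\qquad \ip{g_k}{M(k)g_k}\le Dk^2+C|k|^3 .\label{Eq:C2}
\end{gather}
\end{lemma}

\begin{proof}
In operator norm,
\[
M(k)-M(0)=ik\sqrt{pq}\,(T-T^*)+\tfrac12k^2\sqrt{pq}\,(T+T^*)+O(|k|^3).
\]
It follows that $\ip g{M(k)g}=Dk^2+O(|k|^3)$, both for $g=g_k$ and for $g=\Psi+ikw$. Insert the latter vector in \eqref{Eq:Dia}, use $M(0)\ge0$, divide by $k^2$ and let $k\to0$. With $\zeta=w/\Psi$, Fatou's lemma gives
\begin{align*}
D\ge{}&pq\sum_j\mu\Big(r_j\Psi(\xi^j)\Psi(\xi)\,[\zeta(\xi^j)-\zeta(\xi)]^2\Big)\\
&+q\sqrt p\;\mu\Big(\Psi(1\xi)\Psi(\xi)\,[1+\zeta(1\xi)-\zeta(\xi)]^2\Big).
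\end{align*}
If the first term vanishes, then $\zeta$ is constant and the second term equals $\tau$. So $D>0$.

By analytic perturbation theory \cite[Section XII.2]{RS}, for small $k$ the operator $M(k)$ has a simple eigenvalue $Dk^2+O(|k|^3)$, with unit eigenvector $\Psi_k=\Psi+O(|k|)$. The rest of its spectrum lies above a positive constant. Write $g=a\Psi_k+g'$ with $g'\perp\Psi_k$. Then
\begin{gather*}
\ip g{M(k)g}\ge(D-C|k|)k^2|a|^2+c\|g'\|^2,\\
\|\Pi g\|\le|a|+C|k|\,\|g'\|,\qquad\|(1-\Pi)g\|\le C|k|\,|a|+\|g'\| .
\end{gather*}
These imply both lower bounds for small $k$. Away from $k=0$ we have $M(k)\ge c$, by Lemma \ref{L:Ground} and continuity, and it suffices to adjust the constants.
\end{proof}

\subsection{Step 3: The limit of the slow variable}

The ring will require two fronts, so we treat $d\in\{1,2\}$ fronts at once. Put $M_1=M$, $\Psi^{(1)}=\Psi$, $w^{(1)}=w$, and
\[
M_2(k)=M(k)\otimes1+1\otimes M(k),\qquad\Psi^{(2)}=\Psi\otimes\Psi,\qquad w^{(2)}=w\otimes\Psi+\Psi\otimes w .
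\]
Applying Lemma \ref{L:Band} in each factor shows that \eqref{Eq:C1} and \eqref{Eq:C2} hold for $M_d,\Psi^{(d)},w^{(d)}$, with $dD$ in place of $D$. We also write $M_d$ for the corresponding multiplier on $\ell^2(\Z;\cG^{\otimes d})$. For $F$ in this space we write
\[
F_x=u_x\Psi^{(d)}+F^\perp_x,\qquad F_x^\perp\perp\Psi^{(d)} .
\]

Given $\delta>0$, let $F^\lo$ and $F^\hi$ be the parts of $F$ with frequencies $|k|\le\sqrt\delta$ and $|k|>\sqrt\delta$. Let $S_j(\xi)$ be the total flip rate of the labels $1,\dots,j$, with $S_j=0$ for $j\le0$. For $Z>0$, let $S^Z$ act on the fiber $x$ as the sum of $S_j$ over the $d$ factors, where
\[
j=\lfloor\min(x,Z/\delta)/d\rfloor-2 .
\]
The limiting functional is
\[
I_d(U)=\int_0^\infty\big(dD\,|U'(z)|^2+Az\,|U(z)|^2\big)\,dz,\qquad U\in H^1_0(0,\infty).
\]
Its minimum under $\|U\|_2=1$ is $a_1(dD)^{1/3}A^{2/3}$. The minimizers are the normalized multiples of $\Ai\big((A/(dD))^{1/3}z-a_1\big)$.

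\begin{lemma}\label{L:Limit}
Let $\delta\to0$.

(i) Let $F=F^\delta$ satisfy $\|F\|\to1$, $\ip F{M_dF}=O(\delta^2)$ and $\sum_{x\le0}\|F_x\|^2\to0$. Then $\|F^\perp\|=O(\delta)$. Along a subsequence, $\delta^{-1/2}u_{\lfloor z/\delta\rfloor}$ converges locally uniformly to some $U\in H^1_0(0,\infty)$, and for every $Z>0$,
\begin{gather}
\liminf\delta^{-2}\ip{F^\lo}{M_dF^\lo}\ge dD\int_0^\infty|U'|^2,\label{Eq:Kin}\\
\lim\delta\ip F{S^ZF}=A\int_0^Zz|U|^2\,dz+AZ\Big(1-\int_0^Z|U|^2\Big).\label{Eq:Pot}
\end{gather}
If the limit in \eqref{Eq:Pot} is bounded in $Z$, then $\|U\|_2=1$.

(ii) Let $U\in C_c^\infty(0,Z)$ with $\|U\|_2=1$. Put $u_x=\delta^{1/2}U(\delta x)$ and $F_x=u_x\Psi^{(d)}+(u_{x+1}-u_x)w^{(d)}$. Then $\|F\|\to1$ and
\[
\limsup\big(\delta^{-2}\ip F{M_dF}+\delta\ip F{S^ZF}\big)\le I_d(U).
\]
\end{lemma}

\begin{proof}
(i) By \eqref{Eq:C1}, $\|\nabla u\|+\|F^\perp\|=O(\delta)$. The piecewise linear interpolations of $\delta^{-1/2}u_x$ at the points $\delta x$ are therefore bounded in $H^1(\mathbb R)$. A subsequence converges weakly and locally uniformly. The limit vanishes on $(-\infty,0]$, so it lies in $H_0^1(0,\infty)$. Since $\|u^\hi\|^2=O(\delta)$, the interpolations of $u^\lo$ have the same weak limit. By \eqref{Eq:C2},
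\[
\ip{F^\lo}{M_dF^\lo}\ge(dD-C\sqrt\delta)\,\|\nabla u^\lo\|^2,
\]
and \eqref{Eq:Kin} follows by lower semicontinuity.

The operators $\delta S^Z$ are bounded uniformly in $\delta$, so $F^\perp$ can be ignored in \eqref{Eq:Pot}. The bounded functions $S_j/j$ converge $\mu$-a.s.\ to $A$. Hence $\ip\Psi{S_j\Psi}=Aj+o(j)$, and
\[
\delta\ip F{S^ZF}=A\sum_{x>0}\min(\delta x,Z)\,|u_x|^2+o(1).
\]
This gives \eqref{Eq:Pot}. The last assertion follows by letting $Z\to\infty$.

(ii) We have $\widehat F(k)=\widehat u(k)\,(\Psi^{(d)}+(e^{ik}-1)w^{(d)})$. Also $\int|k|^3|\widehat u|^2\le C\|\nabla u\|\,\|\nabla^2u\|=O(\delta^3)$. Now use \eqref{Eq:C2} and \eqref{Eq:Pot}.
\end{proof}

\subsection{Step 4: Conclusion of the proof}

The positivity of $\Sigma$ and $D$ was shown above. In the proofs of (i) and (ii) we take $d=1$ and $\delta=\kappa^{1/3}$. On $\cK$ we have $\sum_{x>0}R_x\ge S^Z$, and the difference is bounded on $\{X\le Z/\delta\}$.

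\medskip
\emph{Proof of (i).} Let $F$ be as in Lemma \ref{L:Limit}(ii). For small $\delta$ it is supported in $\{0<X\le Z/\delta\}$, and $Z/\delta\le L$. By Lemma \ref{L:Wall}(i),
\[
(E^L(\kappa)-\Sigma)\|F\|^2\le\ip F{MF}+\delta^3\ip F{S^ZF}+O(\delta^3).
\]
Optimizing over $U$ and $Z$ gives the upper bound.

Conversely, let $f$ be a unit vector with energy at most $E(\kappa)+\delta^3$, and put $F=\iota f$. By Lemma \ref{L:Wall}(ii) and the upper bound,
\begin{equation}\label{Eq:Low}
\ip F{MF}+\delta^3\ip F{S^ZF}\le E(\kappa)-\Sigma+\delta^3=O(\delta^2).
\end{equation}
For $x\le0$ we have $\|F_x\|^2=qp^{|x|}|f(\emptyset)|^2$, where $\emptyset$ is the empty configuration. Using \eqref{Eq:C1}, we get
\begin{equation}\label{Eq:Dir}
q\sum_{x\le0}\|F_x\|^2=\|F_0\|^2\le2\|u\|\,\|\nabla u\|+\|F^\perp\|^2=O(\delta).
\end{equation}
So Lemma \ref{L:Limit}(i) applies. By \eqref{Eq:Low}, every subsequential limit $U$ satisfies $\|U\|_2=1$ and $I_1(U)\le\liminf\delta^{-2}(E(\kappa)-\Sigma)$, the limit being taken along that subsequence. Since $E^L\ge E$, this proves (i).

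\medskip
\emph{Proof of (ii).} By (i), every such $U$ minimizes $I_1$. Consequently there is $Z$ such that, for small $\delta$, every $f$ as above has at least half of its mass in the finite-dimensional subspace $\{X\le Z/\delta\}$. For such a fixed $\delta$, a minimizing sequence has a nonzero weak limit point. The nonnegative form $H_++\kappa R_+-E(\kappa)$ is weakly lower semicontinuous, so it vanishes at this point. The infimum is thus attained.

The operator $n_x$ vanishes on $\{X<x\}$ and acts as $\xi_{X-x}$ on $\{X>x\}$. Moreover $\ip\Psi{\xi_j\Psi}\to q$ as $j\to\infty$. Hence
\[
\ip{f_\kappa}{n_{\lfloor z/\delta\rfloor}f_\kappa}\to q\int_z^\infty|U|^2 .
\]
This is the stated formula, because $\int_0^\infty\Ai(z-a_1)^2\,dz=\Ai'(-a_1)^2$.

\medskip
\emph{Proof of (iii).} Repeat the proof of (i) with $\kappa=0$ and $\delta=1/L$, for vectors supported in $\{X\le L\}$. The test functions now range over $C_c^\infty(0,1)$, and the limits are unit vectors of $H_0^1(0,1)$. This gives
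\begin{equation}\label{Eq:Box}
E^L(0)=\Sigma+\pi^2DL^{-2}+o(L^{-2}).
\end{equation}

For the East model put $G_N=\sum_{x=1}^Nh_x$, so that $E^L(0)=\inf\spec(G_L+qn_L)$. As in \cite{PGCGB}, we use that $P_N$ commutes with $G_N$. It gives $G_N\cong G_{N-1}\oplus(G_{N-1}+n_{N-1})$, and therefore
\[
\gamma_N=\min\{\gamma_{N-1},\ \inf\spec(G_{N-1}+n_{N-1})\}.
\]
The last infimum is at least $E^{N-1}(0)$, since $q\le1$. It is at most $E^{N-2}(0)$, by restriction to $\{\eta_{N-1}=0\}$. As $\gamma_1=1\ge q=E^0(0)$, induction gives
\[
E^{N-1}(0)\le\gamma_N\le E^{N-2}(0).
\]
Together with \eqref{Eq:Box} this proves (iii). \qed

\section{Derivation of the finite-size scaling -- Proof of Theorem \ref{T:Main}}\label{S:Finite}

In case (d) the relevant infinite system is a finite cluster on $\Z$. Let $\mathcal C$ be the $\ell^2$ space of nonempty finite configurations on $\Z$, modulo translations. Let $H_\cl$ and $R_\cl$ be the operators induced on $\mathcal C$ by $\sum h_x$ and $\sum R_x$; the matrix elements of different flips joining the same two classes are added. Let $E_\cl(\kappa)$ be the infimum of $H_\cl+\kappa R_\cl$ over unit vectors. Put
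\[
E_*=E\ \text{ in cases (a), (b)},\qquad E_*=2E\ \text{ in case (c)},\qquad E_*=E_\cl\ \text{ in case (d)}.
\]
Subsection \ref{SS:Lower} bounds $E_N$ below in terms of $E_*$. Subsection \ref{SS:Cluster} studies $E_\cl$, and Subsection \ref{SS:End} completes the proof.

\subsection{Lower bound in finite volume}\label{SS:Lower}

\begin{lemma}\label{L:Reduce}
Let $q\in(0,1)$, $\lambda>0$, $\varepsilon>0$ and $\kappa=e^{\lambda/N}-1$. In all four cases, for large $N$,
\[
E_N(\kappa)\ge\min\{E_*(\kappa),\,(A-2\varepsilon)\lambda\}-C/N .
\]
\end{lemma}

\begin{proof}
In this proof $H$ and $R$ denote the sums over the $N$ sites. Let $\Delta(y)$ be the distance from $y$ to the nearest excitation, boundary excitations included. Put
\[
\alpha_0=\sqrt N,\qquad\alpha_y=e^{(\Delta(y)-1)_+/\sqrt N}-1\quad(1\le y\le N),\qquad\chi=\alpha/|\alpha| .
\]
An allowed flip takes place next to an excitation, so it changes each $\Delta(y)$ by at most one. Given $\eta$ and $y$, at most four allowed flips change $\Delta(y)$. Summing over allowed flips,
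\[
\sum_x|\chi(\eta^x)-\chi(\eta)|^2\le\frac4{|\alpha(\eta)|^2}\sum_x|\alpha(\eta^x)-\alpha(\eta)|^2\le\frac{C}{N|\alpha|^2}\sum_{y=1}^N(\alpha_y+1)^2\le\frac CN .
\]
By \eqref{Eq:IMS}, every unit vector $f$ therefore satisfies
\begin{equation}\label{Eq:Loc}
\ip f{(H+\kappa R)f}\ge\sum_{y=0}^N\ip{\chi_yf}{(H+\kappa R)\chi_yf}-C/N .
\end{equation}

\emph{The terms $y\ge1$.} The vector $g=\chi_yf$ is supported on configurations in which $y-1,y,y+1$ are empty. We claim that its energy is at least $E_*(\kappa)\|g\|^2$.

In case (a), the terms $x<y$ give the half-line form for the configuration to the left of $y$. In case (c), the same holds on both sides of $y$. On the ring, cutting at $y$ turns $g$ into a function of nonempty finite configurations on $\Z$, with the same energy. In case (b), we then decompose according to the leftmost excitation, as in Lemma \ref{L:Wall}(i). In case (d), we replace $g$ by its $\ell^2$ norm over each translation class. This preserves the norm and the diagonal terms. It does not increase the energy, by the Cauchy--Schwarz inequality, since the off-diagonal entries are nonpositive.

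\emph{The term $y=0$.} Let $\nu=\lfloor N^{1/8}\rfloor$, and let $x$ range over $\nu+2\le x\le N-1$. Put $Q_x=1-V_{[x-1,x+1]}$. Since $(1-Q_x)R_x(1-Q_x)=A(1-Q_x)$, we have
\[
R_x\ge A-\varepsilon-C_\varepsilon Q_x .
\]
Let $Y$ be the number of these $x$ for which $[x-\nu-1,x-2]$ is empty. By \eqref{Eq:P2},
\[
\sum_xQ_x\le C\nu H+Y .
\]

Let $Y'$ be the number of excitations, including the one at the left boundary if present, that are followed on the right by $\nu$ empty sites. For an interval $I$ of $\nu$ sites, the empty state has overlap $p^{\nu/2}$ with $v^{\otimes I}$. Hence $\1\{I\text{ is empty}\}\le2(1-V_I)+2p^\nu$, and \eqref{Eq:P1} gives
\[
Y'\le C\nu H+CNp^\nu .
\]
If no empty interval is longer than $N^{3/4}$, then $Y\le N^{3/4}Y'$. Otherwise $\chi_0^2\le e^{-cN^{1/4}}$. Combining these bounds for $g=\chi_0f$, we obtain
\[
\kappa\ip g{Rg}\ge\big((A-\varepsilon)\lambda-o(1)\big)\|g\|^2-C_\varepsilon N^{-1/8}\ip g{Hg}-C_\varepsilon e^{-cN^{1/4}} .
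\]
For large $N$, the term $y=0$ of \eqref{Eq:Loc} is thus at least $(A-2\varepsilon)\lambda\|g\|^2-1/N$. Summing over $y$ proves the lemma.
\end{proof}

\subsection{A cluster with two fronts}\label{SS:Cluster}

In this subsection the constraint is one of the two FA constraints, and $\delta=\kappa^{1/3}$. Let $\ell\ge0$ be the distance between the extreme excitations of a cluster, and let $f_\ell$ be the corresponding component of $f\in\mathcal C$.

\begin{lemma}\label{L:Cluster}
For every $q$, as $\kappa\downarrow0$,
\[
E_\cl(\kappa)\le2\Sigma+a_1(2D)^{1/3}(A\kappa)^{2/3}+o(\kappa^{2/3}).
\]
The bound remains valid if one only uses vectors supported in $\{\ell\le L\}$, where $L\kappa^{1/3}\to\infty$. There is $q_0<1$ such that equality holds for $q\ge q_0$.
\end{lemma}

We first compare $H_\cl$ with two independent fronts. On the interior sites of the cluster we use the basis $\{v,v^\perp\}$. For a basis vector, let $W$ be the maximum, over the sites carrying $v^\perp$, of the distance to the nearer end. On $\mathcal T=\ell^2(\Z;\cG\otimes\cG)$, whose first variable we now call $\ell$, let $W$ be the largest label carrying $v^\perp$ in either factor. In both spaces $W=0$ if $v^\perp$ does not occur.

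Reading the interior inwards from the two ends identifies the basis vectors of $\mathcal C$ and $\mathcal T$ for which $\ell\ge0$ and $W<(\ell+1)/4$. Let $\mathcal S$ be their closed span, regarded as a subspace of both.

Choose Lipschitz functions $\vartheta,\vartheta_*$ with $\vartheta^2+\vartheta_*^2=1$, such that $\vartheta=1$ on $[0,1/8]$ and $\vartheta=0$ on $[1/4,\infty)$. For $\ell\ge0$ put
\[
J=\vartheta\Big(\frac W{\ell+1}\Big),\qquad J_*=\vartheta_*\Big(\frac W{\ell+1}\Big),\qquad\Gamma=\1\Big\{W>\frac{\ell+1}8\Big\}.
\]

\begin{lemma}\label{L:Glue}
The following hold with $C$ independent of $q$. For $g\in\mathcal S$ of finite energy,
\begin{equation}\label{Eq:Same}
\big|\ip g{(H_\cl-2\Sigma)g}-\ip g{M_2g}\big|\le Cp\,(\|g_0\|^2+\|g_1\|^2).
\end{equation}
Let $G$ be $H_\cl$ or $M_2$, and let $f$ have finite energy and support in $\{\ell\ge0\}$. Then
\begin{equation}\label{Eq:IMS2}
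\big|\ip f{(JGJ+J_*GJ_*-G)f}\big|\le C\sqrt p\,\sum_{\ell\ge0}\frac{\|\Gamma f_\ell\|}{(\ell+1)^2}\sum_{|\ell'-\ell|\le1}\|f_{\ell'}\| .
\end{equation}
\end{lemma}

\begin{proof}
We compare matrix elements between basis vectors of $\mathcal S$. Because $r$ is symmetric, the two ends play the same role.

An interior term $h_x$ acts only if $x$ carries $v^\perp$. It leaves $v^\perp$ there and can change only the neighbours of $x$. In $\mathcal S$ this requires $\ell\ge4$, and $x$ is at a distance $j<(\ell+1)/4$ from one end. Its neighbours are at distance at least $\ell-j-1\ge(\ell+1)/4$ from the other end. So the interior terms agree in the two spaces.

The diagonal terms $q+p\xi_1$ of the two ends agree for $\ell\ge2$. For $\ell\le1$ they differ by $O(p)$. A step of either end from $\ell$ to $\ell+1$ acts as $-\sqrt{pq}\,T$ in the corresponding factor when $\ell\ge1$, and within $\mathcal S$ it does not change the end to which a $v^\perp$ is assigned. For $\ell=0$ its matrix element is $-\sqrt{pq}$ in $\mathcal C$ and $-\sqrt{pq}\sqrt q$ in $\mathcal T$. This proves \eqref{Eq:Same}.

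In either space, a nonzero matrix element changes each of $W$ and $\ell$ by at most one. An interior term can change $W$ only if its site is at distance $W$ or $W-1$ from an end. It then involves an off-diagonal element of some $n_x$ in the basis $\{v,v^\perp\}$, which has modulus $\sqrt{pq}$. Steps of the ends carry the factor $\sqrt{pq}$ as well. So in each row, the entries that change $(W,\ell)$ have total modulus at most $C\sqrt p$. Along such an entry, $J$ and $J_*$ vary by at most $C/(\ell+1)$. They do not vary at all unless one of the two basis vectors lies in the range of $\Gamma$. Now \eqref{Eq:IMS} and the Schur test give \eqref{Eq:IMS2}.
\end{proof}

On $\mathcal C$, let $R^Z$ be the total flip rate of the interior sites within distance $\lfloor\min(\ell,Z/\delta)/2\rfloor-2$ of an end. Its form agrees on $\mathcal S$ with that of $S^Z$. Moreover $R^Z\le R_\cl$, the difference is bounded on $\{\ell\le Z/\delta\}$, and $\|\delta R^Z\|\le CZ$.

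\begin{proof}[Proof of Lemma \ref{L:Cluster}, upper bound]
Take $F$ from Lemma \ref{L:Limit}(ii) with $d=2$. It is supported where $\ell$ is of order $1/\delta$, so $\|\Gamma F\|\to0$ and $\|F-JF\|\to0$. Since $M_2\ge0$, Lemma \ref{L:Glue} gives
\[
\ip{JF}{(H_\cl-2\Sigma)JF}=\ip{JF}{M_2JF}\le\ip F{M_2F}+o(\delta^2).
\]
Also $\delta\ip{JF}{R_\cl JF}=\delta\ip F{S^ZF}+o(1)$. Optimizing over $U$ and $Z$ proves the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Cluster}, lower bound]
Here $p$ is small, and $c,C$ do not depend on $p$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ with $p$ fixed.

\emph{Uniform estimates.} For the East constraint, $H(0)\ge q-2\sqrt{pq}$. Hence $\gamma\ge1-C\sqrt p$, by Theorem \ref{T:Half}(iii). For the FA constraints, $\Sigma\le E^0(0)=q$. The interior terms of $H_\cl$ are at least $\gamma\1\{W\ge1\}$, by \eqref{Eq:P1}, and the remaining terms are at least $2q-C\sqrt p$. Therefore
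\begin{equation}\label{Eq:U1}
\ip g{(H_\cl-2\Sigma)g}\ge\tfrac12\|g\|^2\qquad\text{if $g$ is supported in }\{W\ge1\}.
\end{equation}

Next, $\|H(0)-B-q\|\le C\sqrt p$, while $B\Omega=0$ and $B\ge\gamma$ on $\Omega^\perp$. It follows that
\[
\|\Psi-\Omega\|\le C\sqrt p,\qquad M(0)\ge\tfrac12(1-\Pi),\qquad\tau\ge\tfrac12\sqrt p .
\]
The operator $M(k)-M(0)$ has norm at most $2\sqrt p\,|k|$, and its expectation in $\Psi$ is $2\tau(1-\cos k)$. Young's inequality for the cross terms gives $M(k)\ge c(\sqrt p\,k^2\Pi+1-\Pi)$. Hence
\begin{equation}\label{Eq:U2}
\ip F{M_2F}\ge c\,\big(\sqrt p\,\|\nabla u\|^2+\|F^\perp\|^2\big),\qquad F\in\mathcal T .
\end{equation}
Finally, let $\omega_\ell$ be the norm of $\Gamma\Psi^{(2)}$ in the fiber $\ell$. Then $\omega_\ell\le C\sqrt p$, and $\omega_\ell\to0$ as $\ell\to\infty$.

\emph{An a priori bound.} Let $f\in\mathcal C$ be a unit vector with energy at most $E_\cl(\kappa)+\delta^3$. Regard $F=Jf$ as an element of $\mathcal T$ that vanishes for $\ell<0$. By Lemma \ref{L:Glue} and \eqref{Eq:U1},
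\begin{equation}\label{Eq:Err}
\ip f{(H_\cl-2\Sigma)f}\ge\ip F{M_2F}+\tfrac12\|J_*f\|^2-\sum_{\ell\ge0}e_\ell ,
\end{equation}
where $e_\ell$ collects the terms with index $\ell$ on the right sides of \eqref{Eq:Same} and \eqref{Eq:IMS2}. With $\rho_\ell=\|F_\ell^\perp\|+\|(J_*f)_\ell\|$, we have
\[
\|f_\ell\|\le|u_\ell|+\rho_\ell,\qquad\|\Gamma f_\ell\|\le\omega_\ell|u_\ell|+\rho_\ell .
\]
Since $u_{-1}=0$, Hardy's inequality gives $\sum_{\ell=0}^L(\ell+1)^{-2}|u_\ell|^2\le4\sum_{\ell=0}^L|(\nabla u)_\ell|^2$. Together with the Cauchy--Schwarz inequality, this yields for every $L\ge1$
\begin{align}
\sum_{\ell\le L}e_\ell&\le Cp^{1/4}\sum_{\ell=0}^{L+1}\big(\sqrt p\,|(\nabla u)_\ell|^2+\rho_\ell^2\big),\label{Eq:Near}\\
\sum_{\ell>L}e_\ell&\le C\Big(\sup_{\ell>L}\omega_\ell+\frac1L\Big)\big(\|\nabla u\|^2+\|\rho\|^2\big).\label{Eq:Far}
\end{align}
Let $L\to\infty$ in \eqref{Eq:Near}. For small $p$, \eqref{Eq:U2} shows that the error in \eqref{Eq:Err} is at most half of the positive terms. By the upper bound already proved,
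\[
\ip F{M_2F}+\|\nabla u\|^2+\|\rho\|^2=O(\delta^2).
\]
In particular $\|f-Jf\|\to0$. Also $\|F_0\|\to0$, as in \eqref{Eq:Dir}. So Lemma \ref{L:Limit}(i) applies to $F$. Let $U$ be a subsequential limit.

\emph{The sharp constant.} Fix $L$, and split $F=F^\lo+F^\hi$ on the right side of \eqref{Eq:Near}. By the Cauchy--Schwarz inequality in $k$,
\[
\sup_\ell\big(|(\nabla u^\lo)_\ell|^2+\|(F^\lo)_\ell^\perp\|^2\big)=O(\delta^{5/2}).
\]
The low frequencies thus contribute $o(\delta^2)$ to \eqref{Eq:Near}. For $p$ below a threshold that does not depend on $L$, the other contributions are at most $\ip{F^\hi}{M_2F^\hi}+\frac12\|J_*f\|^2$, by \eqref{Eq:U2}. Hence
\[
\ip f{(H_\cl-2\Sigma)f}\ge\ip{F^\lo}{M_2F^\lo}-\sum_{\ell>L}e_\ell-o(\delta^2).
\]
Divide by $\delta^2$, let $\delta\to0$, and then let $L\to\infty$. By \eqref{Eq:Kin} and \eqref{Eq:Far},
\[
\liminf\delta^{-2}\ip f{(H_\cl-2\Sigma)f}\ge2D\int_0^\infty|U'|^2 .
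\]
In addition, for every $Z$,
\[
\delta\ip f{R_\cl f}\ge\delta\ip f{R^Zf}=\delta\ip F{S^ZF}+o(1).
\]
By \eqref{Eq:Pot}, we get $\|U\|_2=1$ and $\liminf\delta^{-2}(E_\cl(\kappa)-2\Sigma)\ge I_2(U)\ge a_1(2D)^{1/3}A^{2/3}$.
\end{proof}

\subsection{Upper bound in finite volume and end of the proof}\label{SS:End}

Let $L=\lfloor N/3\rfloor$, so that $L\kappa^{1/3}\to\infty$. A half-line vector supported in $[1,L]$ gives a trial vector with the same energy in case (a). The same holds in case (b), after placing an excitation at site $0$; this excitation cannot flip, because its left neighbour is empty. In case (c) we take the tensor product of the vector with its mirror image, which doubles the energy. In case (d) we spread a cluster vector supported in $\{\ell\le L\}$ uniformly over its $N$ positions on the ring, which preserves the energy. Theorem \ref{T:Half}(i) and Lemma \ref{L:Cluster} now give, for every $q$,
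\[
E_N(\kappa)\le m\Sigma+b\,a_1D^{1/3}(A\kappa)^{2/3}+o(\kappa^{2/3}).
\]

By the same two results, the right side is the expansion of $E_*(\kappa)$, provided that $q\ge q_0$ in case (d). If $A\lambda>m\Sigma$, Lemma \ref{L:Reduce} with small $\varepsilon$ gives the matching lower bound. Since $\kappa=\lambda/N+O(N^{-2})$ and $e^{-s}=1+O(1/N)$, formula \eqref{Eq:Rep} proves Theorem \ref{T:Main}. \qed

\medskip
The equilibrium vector $\sqrt\mu$, restricted to the state space, gives $E_N(\kappa)\le A\lambda+o(1)$. With Lemma \ref{L:Reduce}, this proves the claim made after Theorem \ref{T:Main} for $\lambda\le m\Sigma/A$.

\section{Remarks and generalizations}\label{S:Remarks}

\subsection{The obstacle for the FA ring at lower densities}

We have not proved \eqref{Eq:Main} in case (d) for $q<q_0$. We have not computed $q_0$, and we do not claim that it covers the value $q=1/2$ simulated in \cite{BLT}. The missing fact is that the two ends of a cluster form neither a bound state nor a resonance at the energy $2\Sigma$.

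For a front and a boundary, Lemma \ref{L:Wall} settles the corresponding question at every density. Applying its proof on both sides of a fixed bond shows that states of clusters straddling that bond have energy at least $2\Sigma$. A short cluster, however, moves away from any fixed bond. We control short clusters through Hardy's inequality, and this is where $p$ has to be small. We expect \eqref{Eq:Main} to hold for all $q$.

\subsection{Other constraints}

The half-line analysis uses three properties of a nearest-neighbour constraint: $r(a,0)=a$, $r(a,b)\ge a$, and monotonicity in $a$. It therefore applies unchanged to the biased constraints $r(a,b)=a+\theta b$, $0\le\theta\le1$, which interpolate between East and FA. Theorem \ref{T:Half}(i)--(ii) and case (a) of Theorem \ref{T:Main} hold for them as well. In higher dimensions the boundary of the active region is no longer described by one slow coordinate, and our argument does not apply.

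\appendix
\section{Poincar\'e inequalities}\label{S:App}

Aldous and Diaconis \cite{AD} proved that, for every $q\in(0,1)$, the spectral gaps $\gamma_N$ of the East model with a frozen excitation at the boundary satisfy $\gamma=\inf_N\gamma_N>0$; see also \cite{CMRT}. All our constraints satisfy $r(a,b)\ge a$. Hence, for $y<z$,
\begin{equation}\label{Eq:P1}
\sum_{y<x\le z}h_x\ \ge\ n_y\sum_{y<x\le z}h_x\ \ge\ \gamma\,n_y\,(1-V_{(y,z]}).
\end{equation}

\begin{lemma}
For $y<y'\le z$,
\begin{equation}\label{Eq:P2}
\sum_{y<x\le z}h_x\ge\gamma\,\1\{(y,y')\text{ contains an excitation}\}\,(1-V_{[y',z]}).
\end{equation}
On $\cK$, and likewise on $\cG$,
\begin{equation}\label{Eq:P3}
\sum_{x\le z}h_x\ge\gamma\,(1-V_{(-\infty,z]}).
\end{equation}
\end{lemma}

\begin{proof}
Decompose according to the leftmost excitation $y''$ in $(y,y')$, as in Lemma \ref{L:Wall}(i). Apply \eqref{Eq:P1} on $(y'',z]$ and use $V_{(y'',z]}\le V_{[y',z]}$. This gives \eqref{Eq:P2}. As $y\to-\infty$, the indicator converges strongly to the identity. As $y'\to-\infty$, $V_{[y',z]}$ converges strongly to $V_{(-\infty,z]}$. This gives \eqref{Eq:P3}.
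\end{proof}

\end{document}
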